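\documentclass[10pt]{article}
\usepackage[a4paper,text={16cm,23cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf I}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\dK}{d_{\mathrm K}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
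\title{All Limit Laws for the Empirical Measure of\\Freezing Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite Markov chains with transition matrices $\Id+p_n(q+r_n)$, where $q$ is an irreducible generator, $r_n\to0$, $\sum p_n=\infty$, and the holding probabilities stay away from $0$. Bouguet and Cloez proved that the empirical measure has Gaussian fluctuations for regular decreasing speeds $p_n\gg1/n$, and that it converges to the stationary law of a zig-zag process when $p_n\sim a/n$. We show that, whatever the speed, the observable and the affine normalization, no other non-degenerate limit can occur, apart from the endpoint $a=0$ of the zig-zag family. Each limit is characterized by a necessary and sufficient condition on $(p_n)$ alone. No monotonicity, regularity or rate for $r_n$ is assumed. For decreasing speeds, the central limit theorem holds if and only if $p_n^2\sum_{k\le n}1/p_k\to\infty$, and the smallest order of magnitude that guarantees it is $n^{-1/2}$. We also give a Berry--Esseen bound whose order is attained for every speed.

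\medskip\noindent\textbf{Keywords:} Inhomogeneous Markov chain; Central limit theorem; Domain of attraction; Zig-zag process.

\noindent\textbf{MSC 2020:} 60J10; 60F05; 60F17.
\end{abstract}
\tableofcontents

\section{Introduction}
Let $(i_n)_{n\ge1}$ be a Markov chain on $\{1,\dots,D\}$ whose transition matrix at time $n$ is
\[P_n=\Id+p_n(q+r_n).\]
Here $q$ is an irreducible generator with invariant law $\nu^\top$, the remainder $r_n$ tends to $0$, and $(p_n)$ is the \emph{freezing speed}. A summable speed allows only finitely many jumps, so we suppose that $\sum p_n=\infty$. We ask for which speeds the empirical measure $x_n=\frac1n\sum_{k\le n}e_{i_k}$ has a limit law after centering and scaling, and which laws arise. The following results are known.
\begin{itemize}
\item For $p_n=a/n^\zeta$, Dietz and Sethuraman \cite{DS07} showed that $x_n\to\nu$ in probability if $\zeta<1$, and that $x_n$ has a non-degenerate limit law if $\zeta=1$. A stick-breaking description of this law is given in \cite{DLS19}.
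\item For the symmetric two-state chain and the same speeds, Engl\"ander and Volkov \cite{EV18} obtained Gaussian fluctuations if $\zeta<1$ and Beta limits if $\zeta=1$.
\item The closest work is that of Bouguet and Cloez \cite{BC18}, who treat the present model with decreasing speeds. If $p_n\sim a/n$, then $(x_n,i_n)$ converges to the stationary law of their exponential zig-zag process \cite[Theorem~2.9]{BC18}. If
\begin{equation}\label{eq:BC}
np_n\to\infty,\qquad \frac{p_{n+1}}{p_n}=1+\frac\Upsilon n+o\Big(\frac1n\Big),\qquad r_n=o\big(\sqrt{p_n/n}\big),
\end{equation}
then $\sqrt{np_n}\,(x_n-\nu)$ is asymptotically Gaussian \cite[Theorem~2.12]{BC18}.
\item For the symmetric two-state chain, Engl\"ander, Volkov and Wang \cite{EVW20} proved an invariance principle when $p_n\downarrow0$ and $np_n\uparrow\infty$, and when $p_n$ stays away from $0$ and $1$. They also found a two-point limit when $np_n\to0$.
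\item The general theory of inhomogeneous chains gives central limit theorems \cite{Dob56,SV05,Pel12} and rates \cite{Sta69,DH23} under contraction, correlation or ellipticity hypotheses.
\end{itemize}

These results give sufficient conditions. The purpose of this paper is to find the exact ones. Let $m_j$ be the number of steps during which the clock $\tau_n=\sum_{k<n}p_k$ lies in $[j,j+1)$, and let $f$ be any non-constant function on the states. Theorem~\ref{thm:main} states that $f\cdot x_n$ has a non-degenerate limit law under some affine normalization if and only if
\[\frac{m_j^2}{m_0^2+\dots+m_j^2}\to0\qquad\text{or}\qquad\frac1n\sum_{k=1}^nkp_k\to a\in[0,\infty).\]
The limit is Gaussian in the first case and of zig-zag type in the second. For decreasing speeds, the two conditions become $p_n^2\sum_{k\le n}1/p_k\to\infty$ and $np_n\to a$ (Theorem~\ref{thm:monotone}). In particular, $np_n\to\infty$ does not imply Gaussian fluctuations, even for decreasing speeds (Corollary~\ref{cor:threshold}).

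Once the steps are grouped according to the clock, sufficiency follows from classical methods. We use martingale approximation as in \cite{SV05}, characteristic functions and perturbed transition operators in the spirit of \cite{Sta69,DS23,DH23}, and the Poisson equation as in \cite{BC18}. The main contribution is necessity, where no asymptotic negligibility is assumed. We show that if the first condition fails, any limit is bounded. An argument modeled on L\'evy's theory of self-decomposable laws then shows that $f\cdot x_n$ converges without normalization. Finally, we recover the clock from the behavior of the limit law near the top of its support.

Section~\ref{sec:results} contains the statements, and Section~\ref{sec:aux} the estimates on which they rest. Section~\ref{sec:complete} deals with the complete graph, where the rate is shown to be optimal and a conjecture from \cite{EV18} is discussed. The main theorems are proved in Section~\ref{sec:proofs}.

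\section{Freezing Markov chains}\label{sec:results}
\subsection{Notation}
\begin{itemize}
\item The canonical basis of $\R^D$ is $(e_1,\dots,e_D)$. Measures are row vectors and functions are column vectors. We write $|\cdot|$ for the $\ell^1$ norm, and $\|\cdot\|$ for the supremum norm of a function or the largest absolute row sum of a matrix. The $F\times F$ submatrix of $M$ is $M^F$.
\item We set $P_{k,l}=P_k\cdots P_{l-1}$ and $\cF_n=\sigma(i_1,\dots,i_n)$. The law of $i_n$ is $\mu_n$.
\item The \emph{clock} is $\tau_n=\sum_{k<n}p_k$, and the \emph{blocks} are $B_j=\{k:j\le\tau_k<j+1\}$ for $j\ge0$. Under Assumption~\ref{ass} below they are finite non-empty intervals, and $\sum_{k\in B_j}p_k<2$. We put
\[m_j=\#B_j,\quad N_j=\max B_j,\quad m_{j,n}=\#(B_j\cap[1,n]),\quad s_n^2=\sum_jm_{j,n}^2,\quad L_n=\frac1{s_n^3}\sum_jm_{j,n}^3.\]
Note that $s_n^2\ge n$.
\item For a non-constant $f:\{1,\dots,D\}\to\R$, let
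\[S_n=\sum_{k=1}^nf(i_k)=n\,f\cdot x_n,\qquad\sigma_n^2=\Var S_n,\qquad W_n=\frac{S_n-\E S_n}{\sigma_n}.\]
We shall see that $\sigma_n>0$ for large $n$. The Kolmogorov distance between the law of $W_n$ and $\cN(0,1)$ is $\dK(W_n)$. A law is \emph{non-degenerate} if it is not a point mass.
\item The positive constants $c,C$ may depend on the chain and on $f$, but not on time indices, and they may change from line to line. We write $u_n\asymp v_n$ if $cv_n\le u_n\le Cv_n$ for large $n$.
\end{itemize}

\subsection{Assumptions and main results}
The next assumption is made throughout. The law of $i_1$ is arbitrary.

\begin{assumption}[Freezing speed]\label{ass}
We have $D\ge2$, and the transition matrix from $i_n$ to $i_{n+1}$ is $P_n=\Id+p_n(q+r_n)$. The matrix $q$ is an irreducible generator with invariant law $\nu^\top$. The matrices $r_n$ have zero row sums and tend to $0$. Finally,
\[p_n\in[0,1],\qquad\sum_np_n=\infty,\qquad\liminf_{n\to\infty}\min_iP_n(i,i)>0.\]
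\end{assumption}

The last condition is automatic if $p_n\to0$, or if $\Id+q$ is stochastic and $\limsup p_n<1$. Following \cite{BC18}, we call the two regimes \emph{standard} and \emph{non-standard}. We define them by
\begin{gather}
\lim_{j\to\infty}\frac{m_j^2}{m_0^2+\dots+m_j^2}=0,\tag{G}\label{G}\\
\lim_{n\to\infty}\frac1n\sum_{k=1}^nkp_k=a\quad\text{for some }a\in[0,\infty).\tag{Z}\label{Z}
\end{gather}
Since $m_{j,n}/s_n\le m_j/s_{N_j}$ and $s_n\to\infty$, condition \eqref{G} is equivalent to $\max_jm_{j,n}/s_n\to0$. It is also equivalent to $L_n\to0$, because
\begin{equation}\label{eq:Lmax}
\big(\max_jm_{j,n}/s_n\big)^3\le L_n\le\max_jm_{j,n}/s_n.
\end{equation}

Let $(\I_t)_{t\in\R}$ be the stationary continuous-time chain with generator $q$. For $a\ge0$, let $\pi_a$ be the law of
\[(X^{(a)},\I_0),\qquad\text{where }X^{(a)}=\int_0^1e_{\I_{a\log u}}\,du.\]
The stationary process $X_t=\int_{-\infty}^t\e^{s-t}e_{\I_{as}}ds$ solves $\dot X_t=e_{\I_{at}}-X_t$. Hence, for $a>0$, $\pi_a$ is the invariant law of the exponential zig-zag process of \cite{BC18}. For $a=0$ we have $X^{(0)}=e_{\I_0}$.

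\begin{theorem}[Classification of the fluctuations]\label{thm:main}
Let $f$ be non-constant. There exist $c_n\in\R$ and $b_n>0$ such that $(f\cdot x_n-c_n)/b_n$ converges in distribution to a non-degenerate law if and only if \eqref{G} or \eqref{Z} holds. These two conditions are mutually exclusive.
\begin{enumerate}[i)]
\item Under \eqref{G}, the limit is Gaussian. Moreover, if $\Gamma_n$ is the covariance of $x_n$, seen as an operator on $\mathbb H=\{y\in\R^D:\sum_iy_i=0\}$, then $\Gamma_n^{-1/2}(x_n-\E x_n)$ converges to the standard Gaussian law on $\mathbb H$.
\item Under \eqref{Z}, the limit is an affine image of the bounded variable $f\cdot X^{(a)}$. Moreover, $(x_n,i_n)$ converges in distribution to $\pi_a$.
\end{enumerate}
In particular, the central limit theorem holds for one non-constant $f$ if and only if it holds for all of them, if and only if \eqref{G} holds.
\end{theorem}

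\begin{theorem}[Rate and functional convergence]\label{thm:rate}
Let $f$ be non-constant. Then $\sigma_n\asymp s_n$ and, for large $n$,
\[\dK(W_n)\le CL_n.\]
If \eqref{G} holds and $k_n(t)=n\wedge\min\{k:\sigma_k^2>t\sigma_n^2\}$, then $\big((S_{k_n(t)}-\E S_{k_n(t)})/\sigma_n\big)_{t\in[0,1]}$ converges in the Skorokhod space to a standard Brownian motion.
\end{theorem}

Proposition~\ref{prop:optimal} shows that the order $L_n$ cannot be improved for any speed.

For monotone speeds, the conditions and the covariance are explicit. As in \cite{BC18}, let $h_1,\dots,h_D\in\R^D$ solve the Poisson equation $\sum_jq(i,j)h_j=\nu-e_i$. Set
\[V_n=\sum_{k=1}^n\frac1{p_k},\qquad\Sigma^{(p)}=\sum_i\nu_i\Big[\sum_jq(i,j)(h_j-h_i)(h_j-h_i)^\top-p\,(e_i-\nu)(e_i-\nu)^\top\Big].\]

\begin{theorem}[Monotone speeds]\label{thm:monotone}
Suppose that $(p_n)$ is non-increasing, with limit $p$. Then \eqref{Z} is equivalent to $np_n\to a$, and \eqref{G} is equivalent to $p_n^2V_n\to\infty$. In the latter case $L_n\le C(p_n^2V_n)^{-1/2}$, and
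\[\frac n{\sqrt{V_n}}(x_n-\E x_n)\to\cN\big(0,\Sigma^{(p)}\big)\quad\text{in distribution}.\]
One may replace $\E x_n$ by $\nu$ if $\sum_{k\le n}\|r_k\|=o(\sqrt{V_n})$.
\end{theorem}

\begin{corollary}[The threshold $n^{-1/2}$]\label{cor:threshold}
Every non-increasing speed with $\liminf\sqrt n\,p_n>0$ satisfies \eqref{G}. Conversely, given $\varepsilon_n\to0$, there is a non-increasing speed with $p_n\to0$, $np_n\to\infty$ and $p_n\ge\varepsilon_n/\sqrt n$ for large $n$, for which no affine normalization of any $f\cdot x_n$ has a non-degenerate limit law.
\end{corollary}

\begin{remark}[Comparison with \cite{BC18} and \cite{EVW20}]
Under \eqref{eq:BC}, a decreasing speed is regularly varying with index $\Upsilon\le0$, so $V_n\sim n/((1-\Upsilon)p_n)$ by Karamata's theorem \cite{BGT87}. Theorem~\ref{thm:monotone} then gives
\[\sqrt{np_n}\,(x_n-\nu)\to\cN\big(0,\Sigma^{(p)}/(1-\Upsilon)\big),\]
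and it only requires $r_n=o((np_n)^{-1/2})$. (The factor $1/(1+\Upsilon)$ in the arXiv version of \cite{BC18} corresponds to the opposite sign of $\Upsilon$.) If instead $p_n\downarrow0$ and $np_n\uparrow\infty$, as in \cite{EVW20}, then $1/p_k\ge k/(np_n)$ for $k\le n$, so $p_n^2V_n\ge np_n/2\to\infty$.
\end{remark}

\begin{remark}[Scope of Assumption~\ref{ass}]
The condition on $P_n(i,i)$ cannot simply be dropped. The two-state chain that switches at every step satisfies \eqref{G}, yet $x_{2n}$ is deterministic. Among the irreducible chains of \cite{BC18}, the condition excludes only asymptotically homogeneous ones whose limiting matrix has a zero diagonal entry. We do not treat reducible generators, nor the heating regime $p_n\to1$ of \cite{EVW20}.
\end{remark}

\section{The auxiliary estimates}\label{sec:aux}
\subsection{The chain on the scale of its clock}

\begin{lemma}[Transition estimates]\label{lem:trans}
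There are $n_0$, $K,\delta>0$ and $\rho\in(0,1)$ with the following properties. Let $k\le l$ and $u=\tau_l-\tau_k$.
\begin{enumerate}[i)]
\item Let $k\ge n_0$. Given $i_k=x$, the chain stays at $x$ until time $l$ with probability at least $\e^{-Ku}$. If $q(x,y)>0$, then $P_{k,l}(x,y)\ge cu\e^{-Ku}$.
\item Let $k\ge n_0$ and $u\ge2D$. Let $y_0,\dots,y_d$ be distinct states with $q(y_{j-1},y_j)>0$. Given $i_k=y_0$, the successive states visited during $[k,l]$ are exactly $y_0,\dots,y_d$ with probability at least $c\e^{-Ku}$. Moreover, all entries of $P_{k,l}$ are at least $\delta$.
\item For every complex row vector $w$ with $w\one=0$, we have $|wP_{k,l}|\le C\rho^u|w|$. Moreover, $\mu_n\to\nu^\top$.
\item If $p_n\to0$ and $F$ is a set of states, then $P_k^F\cdots P_{l-1}^F=\exp(uq^F)+o(1)$ as $k\to\infty$, uniformly for bounded $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $k$ we have $P_k(x,x)\ge\max(c,1-Cp_k)\ge\e^{-Kp_k}$, and $P_k(x,y)\ge cp_k$ whenever $q(x,y)>0$. Considering paths with no jump or exactly one jump gives i).

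If $u\ge2D$, then $[k,l)$ contains $D$ disjoint intervals, on each of which the sum of the $p_j$ lies in $[1,2)$. Summing over the paths whose $j$-th jump occurs in the $j$-th interval gives the first part of ii). Apply it on $[k',l]$, where $k'$ is the largest index with $\tau_l-\tau_{k'}\ge2D$. By irreducibility, all entries of $P_{k',l}$ are at least some $\delta>0$, and so are those of $P_{k,k'}P_{k',l}$.

Such a matrix contracts zero-sum vectors by the factor $1-\delta$, which gives the first part of iii). Since $\mu_{k+1}-\nu^\top=(\mu_k-\nu^\top)P_k+p_k\nu^\top r_k$, we obtain
\[|\mu_n-\nu^\top|\le C\rho^{\tau_n}+C\sum_{k<n}p_k\|r_k\|\rho^{\tau_n-\tau_{k+1}}\to0.\]
For iv), the matrices $P_j^F$ and $\exp(p_jq^F)$ are substochastic and differ by at most $Cp_j(p_j+\|r_j\|)$. Summing over $j$ gives the claim.
\end{proof}

By iii), for all functions $g,g'$,
\begin{equation}\label{eq:cov}
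|\Cov(g(i_k),g'(i_l))|\le C\rho^{|\tau_l-\tau_k|}\|g\|\,\|g'\|.
\end{equation}
For a sequence $u=(u_j)$, let $(\cR u)_j=\sum_l\rho^{|j-l|}u_l$. By Young's inequality, $\cR$ is bounded on $\ell^d$ for $1\le d\le\infty$.

\begin{lemma}[Upper bounds]\label{lem:upper}
Let $T=\sum_{k\le n}g_k(i_k)$ and $u_j=\sum_{k\in B_j,\,k\le n}\|g_k\|$. The increments $\Delta_j=\E[T|\cF_{N_j}]-\E[T|\cF_{N_{j-1}}]$, with $\cF_{N_{-1}}$ trivial, satisfy $|\Delta_j|\le C(\cR u)_j$. Consequently,
\[\Var T\le C\sum_ju_j^2,\qquad\E\e^{\lambda(T-\E T)}\le\exp\Big(C\lambda^2\sum_ju_j^2\Big)\quad(\lambda\in\R).\]
\end{lemma}

\begin{proof}
Let $k\in B_l$. If $l<j$, the term $g_k(i_k)$ does not contribute to $\Delta_j$. If $l\ge j$, both of its conditional expectations are within $C\rho^{l-j}\|g_k\|$ of its mean, by Lemma~\ref{lem:trans}.iii). This bounds $\Delta_j$. The two consequences follow from orthogonality and the Azuma--Hoeffding inequality.
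\end{proof}

\begin{lemma}[Lower bounds]\label{lem:lower}
There is $j_0$ such that, for $0\le k<n$ and $\bar m_j=\#(B_j\cap(k,n])$,
\begin{equation}\label{eq:varlow}
\Var(S_n-S_k)\ge c\sum_{j\ge j_0}\bar m_j^2.
\end{equation}
Moreover, for large $n$ and all real $\lambda,t$,
\begin{equation}\label{eq:basic}
\sigma_n\asymp s_n,\qquad\E\e^{\lambda W_n}\le\e^{C\lambda^2},\qquad|\E\e^{\ii tW_n}|\le\exp(-ct^2+C|t|^3L_n).
\end{equation}
\end{lemma}

\begin{proof}
Let $b=2D+1$, and take $j_0\ge2b$ with $N_{j_0-2b}\ge n_0$. Let $x^+$ and $x^-$ be states where $f$ is maximal and minimal. For $j\ge j_0$, consider the window $(N_{j-2b},N_{j+2b}]$, and let $Y_j$ be the sum of $f(i_l)$ over the times $l$ of this window that lie in $(k,n]$.

Condition on the two endpoints $i_{N_{j-2b}}$ and $i_{N_{j+2b}}$. By Lemma~\ref{lem:trans}.ii), the event $i_{N_{j-b}}=i_{N_{j+b}}=x^+$ has conditional probability at least $\delta^3$. On this event, condition further on the path outside $(N_{j-b},N_{j+b})$. The remaining bridge stays at $x^+$ with probability at least $\e^{-K(2b+1)}$, and it equals $x^-$ throughout $B_j$ with probability at least $\delta^2\e^{-K}$. The value of $Y_j$ in the first case exceeds every value in the second case by at least $\bar m_j(f(x^+)-f(x^-))$. Hence, for all values of the endpoints,
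\[\Var\big(Y_j\,\big|\,i_{N_{j-2b}},i_{N_{j+2b}}\big)\ge c\,\bar m_j^2.\]

Choose a residue class modulo $4b$ that carries at least a fraction $1/(4b)$ of $\sum_{j\ge j_0}\bar m_j^2$. The corresponding windows tile a half-line. Given their endpoints and the path before the first window, the $Y_j$ are independent, and $S_n-S_k$ is their sum plus a constant. This proves \eqref{eq:varlow}. Together with Lemma~\ref{lem:upper} and $s_n\to\infty$, it gives the first two assertions of \eqref{eq:basic}.

If $|Y|\le M$ and $Y'$ is an independent copy of $Y$, then
\[|\E\e^{\ii tY}|^2=\E\cos t(Y-Y')\le\exp\big(-t^2\Var Y+\tfrac43|t|^3M^3\big).\]
Apply this conditionally to each $Y_j/\sigma_n$, with $k=0$. Since $|Y_j|\le C\sum_{|l-j|\le2b}m_{l,n}$, the product of these bounds gives the last assertion.
\end{proof}

\begin{lemma}[Expansion of the Laplace transform]\label{lem:cumulant}
There is $\eta>0$ such that, for large $n$, on the complex disc $|z|\max_jm_{j,n}\le\eta s_n$,
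\[\E\e^{zW_n}=\exp\big(z^2/2+\psi_n(z)\big),\qquad\text{with $\psi_n$ analytic and }|\psi_n(z)|\le C|z|^3L_n.\]
\end{lemma}

\begin{proof}
Let $u_j=m_{j,n}/s_n$ and $w=\cR u$. Then $u_j\le w_j$, and $w_{j-1}\le Cw_j$. Write $W_n=\sum_jY_j$, where $Y_j$ is now the centered contribution of the block $B_j$, so that $|Y_j|\le Cu_j$. Let $\xi_{-1}=i_1$ and $\xi_j=i_{N_j}$, and let $\mu^j$ be the law of $\xi_j$. The matrix $A_j(x,y)=\E[\e^{zY_j}\one_{\xi_j=y}\,|\,\xi_{j-1}=x]$ expands as
\[A_j=\Pi_j+zA_j'+\tfrac12z^2A_j''+O(|z|^3u_j^3).\]
Here $\Pi_j$ is the transition matrix from $\xi_{j-1}$ to $\xi_j$, $A_j'=O(u_j)$, $A_j''=O(u_j^2)$, and $\mu^{j-1}A_j'\one=\E Y_j=0$. Starting from $d_{-1}=0$, define
\[\Lambda_j=(\mu^{j-1}+d_{j-1})A_j\one,\qquad\mu^j+d_j=\Lambda_j^{-1}(\mu^{j-1}+d_{j-1})A_j.\]
Provided that no $\Lambda_j$ vanishes, $d_j\one=0$ and $\E\e^{zW_n}=\prod_j\Lambda_j$. If $|d_{j-1}|\le1$ and $\eta$ is small, then $|\Lambda_j-1|\le1/2$ and
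\begin{align}
\Lambda_j&=1+zd_{j-1}A_j'\one+\tfrac12z^2\E Y_j^2+O\big(|z|^2u_j^2|d_{j-1}|+|z|^3u_j^3\big),\label{eq:Lambda}\\
d_j&=d_{j-1}\Pi_j+z\mu^{j-1}A_j'+O\big(|z|u_j|d_{j-1}|+|z|^2u_j^2\big).\label{eq:d}
\end{align}
The last two terms of \eqref{eq:d} have zero sum and are $O(|z|u_j)$. So if $|d_l|\le1$ for all $l<j$, Lemma~\ref{lem:trans}.iii) gives $|d_j|\le C|z|w_j\le C\eta$. For small $\eta$ this is at most $1$, and by induction these bounds hold for all $j$.

The error in \eqref{eq:d} is therefore $O(|z|^2w_j^2)$. Iterating \eqref{eq:d} again gives $d_j=zd_j'+O(|z|^2\cR(w^2)_j)$, with $d_j'$ independent of $z$. By \eqref{eq:Lambda}, $\Lambda_j-1=O(|z|^2w_j^2)$ and
\[\log\Lambda_j=\gamma_jz^2+O\big(|z|^3(w_j\cR(w^2)_j+w_j^3)\big),\]
with $\gamma_j$ independent of $z$. By the inequalities of H\"older and Young, the errors sum to at most $C|z|^3\sum_ju_j^3=C|z|^3L_n$. Finally $\sum_j\gamma_j=1/2$, because $W_n$ has mean $0$ and variance $1$.
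\end{proof}

\subsection{The exponential zig-zag law}
The next lemma is a standard fact of regular variation \cite{BGT87}. We include its short proof.

\begin{lemma}[Logarithmic clocks]\label{lem:log}
Condition \eqref{Z} holds if and only if $p_n\to0$ and $\tau_{\lfloor tn\rfloor}-\tau_n$ has a finite limit for every $t\ge1$. In that case $\tau_{n'}-\tau_n\to a\log t$ whenever $n'/n\to t>0$.
\end{lemma}

\begin{proof}
Let $A_n=\sum_{k\le n}kp_k$. If $A_n/n\to a$, all the conclusions follow from
\[p_n=\frac{A_n-A_{n-1}}n,\qquad\tau_{n+1}=\frac{A_n}n+\sum_{k<n}\frac{A_k}{k(k+1)}.\]
Conversely, the limit $\ell(t)$ of $\tau_{\lfloor tn\rfloor}-\tau_n$ is non-decreasing, and $\ell(st)=\ell(s)+\ell(t)$ because $p_n\to0$. Hence $\ell(t)=a\log t$ for some $a\ge0$, and
\[\frac{A_n}n=\int_0^1(\tau_{n+1}-\tau_{\lceil nu\rceil})\,du\to\int_0^1a\log(1/u)\,du=a.\]
The integrand is dominated by $C(1+\log(1/u))$, since $\tau_{2n}-\tau_n$ is bounded.
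\end{proof}

\begin{proposition}[Non-standard fluctuations]\label{prop:Z}
Under \eqref{Z}, $(x_n,i_n)$ converges in distribution to $\pi_a$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:log} and Lemma~\ref{lem:trans}.iii)--iv), the finite-dimensional laws of $(i_{\lceil nu\rceil})_{0<u\le1}$ converge to those of $(\I_{a\log u})_{0<u\le1}$. Since $x_n=\int_0^1e_{i_{\lceil nu\rceil}}du$, each moment $\E[x_n(y_1)\cdots x_n(y_d)\one_{i_n=y}]$ is an integral over $(0,1]^d$ of finite-dimensional probabilities. By dominated convergence it tends to the corresponding moment of $\pi_a$. This suffices because $x_n$ is bounded.
\end{proof}

\section{Complete graph}\label{sec:complete}
\subsection{Optimality of the rate}
A single generator shows that the bound of Theorem~\ref{thm:rate} has the right order for all speeds.

\begin{proposition}[Exact order of the Gaussian approximation]\label{prop:optimal}
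Let $q(i,j)=\gamma(\nu_j-\one_{i=j})$, with $0<\gamma<1$ and $\nu_1<1/2$. Suppose that $r_n=0$, that $i_1$ has law $\nu^\top$, and that $f=\one_{\{1\}}$. Then $\dK(W_n)\asymp L_n$ for every sequence $(p_n)$ in $[0,1]$ with divergent sum.
\end{proposition}

\begin{proof}
Only the lower bound is needed. The function $\bar f=f-\nu_1$ satisfies $P_k\bar f=(1-\gamma p_k)\bar f$ and $\bar f^2=\nu_1(1-\nu_1)+(1-2\nu_1)\bar f$. So for $k\le l\le l'$,
\[\E[\bar f(i_k)\bar f(i_l)\bar f(i_{l'})]=\nu_1(1-\nu_1)(1-2\nu_1)\prod_{j=k}^{l'-1}(1-\gamma p_j).\]
The product is positive, and it is at least $1-\gamma$ when $k$ and $l'$ lie in the same block. Hence $\E W_n^3\ge cL_n$.

Suppose that $\dK(W_n)=o(L_n)$ along a subsequence. Since $L_n\le1$, along this subsequence $W_n\to\cN(0,1)$. Then $\E W_n^3\to0$ by \eqref{eq:basic}, so $L_n\to0$. By \eqref{eq:Lmax}, the radius of the disc in Lemma~\ref{lem:cumulant} tends to infinity. Cauchy's estimate for $\psi_n(z)/z^3$ then gives $\psi_n(z)=z^3\E W_n^3/6+o(L_n)$ locally uniformly. Thus, uniformly for $t\in[1,2]$,
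\[\E\e^{\ii tW_n}-\e^{-t^2/2}=-\tfrac{\ii}6t^3\e^{-t^2/2}\,\E W_n^3+o(L_n).\]
Integrate against a non-zero smooth function $\varphi\ge0$ supported in $[1,2]$. The right side gives a number of modulus at least $cL_n$. By integration by parts, the left side gives at most $\dK(W_n)\int|\widehat\varphi{\,}'|$, where $\widehat\varphi(x)=\int\e^{\ii tx}\varphi(t)dt$. This is a contradiction.
\end{proof}

For example, if $p_n=n^{-\zeta}$ with $0\le\zeta<1$, the exact order is $n^{-(1-\zeta)/2}$. The upper bound on $L_n$ is in Theorem~\ref{thm:monotone}. The lower bound follows from the Cauchy--Schwarz inequality $L_n\ge s_n/n$ and from \eqref{eq:compare} below.

\subsection{The turnover algorithm}
The coin-turning process of \cite{EV18} is the case $D=2$, $q(1,2)=q(2,1)=1$, $r_n=0$. Theorem~\ref{thm:main} determines its limit laws whenever $\sum p_n=\infty$ and $\limsup p_n<1$.

Parts (i) and (ii) of Conjecture~1 in the arXiv version of \cite{EV18} predict a central limit theorem when $\sigma_n^2=O(n)$, and one with a larger scaling when $\sigma_n^2$ is $o(n^2)$ but not $O(n)$. Both statements are false without further hypotheses.

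For the first, take $p_k=0$ if $4^l\le k<4^l+2^l$ for some $l\ge1$, and $p_k=1/2$ otherwise. All blocks have size $2$, except for one of size $2^l+2$ near each time $4^l$. So $\sigma_n^2\asymp s_n^2\asymp n$, while \eqref{G} and \eqref{Z} both fail.

For the second, take the speed of Corollary~\ref{cor:threshold}. Since $p_n\to0$, we have $m_j\to\infty$ and hence $s_n^2/n\to\infty$. By \eqref{eq:compare}, $s_n^2\le2n/p_n=o(n^2)$. In both examples there is no non-degenerate limit law at all.

\section{Proofs}\label{sec:proofs}
\subsection{Gaussian approximation in the standard setting}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The estimate $\sigma_n\asymp s_n$ is in \eqref{eq:basic}. We claim that, for a small constant $c_0>0$,
\[|\E\e^{\ii tW_n}-\e^{-t^2/2}|\le CL_n|t|^3\e^{-ct^2}\qquad\text{for }|t|\le c_0/L_n.\]
If $|t|^3L_n\le\eta^3$, this follows from Lemma~\ref{lem:cumulant} and \eqref{eq:Lmax}. Otherwise, \eqref{eq:basic} bounds the left side by $2\e^{-ct^2}$, and $1\le\eta^{-3}|t|^3L_n$. Esseen's inequality \cite[Section~XVI.3]{Fel71} states that
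\[\dK(W_n)\le\frac1\pi\int_{-T}^T\frac{|\E\e^{\ii tW_n}-\e^{-t^2/2}|}{|t|}\,dt+\frac CT.\]
Taking $T=c_0/L_n$ gives $\dK(W_n)\le CL_n$.

Assume \eqref{G}. Let $\Delta_j$ be the increments of Lemma~\ref{lem:upper} for $T=S_n/\sigma_n$, and let $M_j=\sum_{l\le j}\Delta_l$. With $w$ as in the proof of Lemma~\ref{lem:cumulant}, we have $|\Delta_j|\le Cw_j$, $\max_jw_j\to0$ and $\sum_jw_j^2\le C$. By Lemma~\ref{lem:trans}.iii),
\begin{equation}\label{eq:martapprox}
|(S_k-\E S_k)/\sigma_n-M_j|\le Cw_j\qquad\text{for }k\in B_j,\ k\le n.
\end{equation}
Let $j_n(t)$ be the index of the block containing $k_n(t)$. Since $|\sigma_{k+1}-\sigma_k|\le C$, we have $\sigma_{k_n(t)}^2/\sigma_n^2\to t$, and hence $\E M_{j_n(t)}^2\to t$. For $j\ge1$, the variable $\E[\Delta_j^2|\cF_{N_{j-1}}]$ is a function of $i_{N_{j-1}}$ bounded by $Cw_j^2$. By Lemma~\ref{lem:upper}, the sum of the conditional variances up to $j_n(t)$ has variance at most $C\sum_jw_j^4\to0$. So this sum tends to $t$ in probability.

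A martingale array with uniformly vanishing increments and this last property converges to Brownian motion \cite[Theorem~3.2]{Hel82}. We conclude with \eqref{eq:martapprox}.
\end{proof}

\subsection{Necessity of the two conditions}
Put $g=\max f-f\ge0$ and $T_n=\sum_{k\le n}g(i_k)$. We first show that, outside the standard setting, normalization cannot produce a new limit.

\begin{proposition}[Removing the normalization]\label{prop:rigid}
Suppose that \eqref{G} fails and that $(f\cdot x_n-c_n)/b_n$ has a non-degenerate limit law. Then $\sup_n(\tau_{2n}-\tau_n)<\infty$, and $T_n/n$ converges in distribution to a variable $U\ge0$ whose support contains $0$.
\end{proposition}

\begin{proof}
By \eqref{eq:basic}, $(W_n)$ is tight and its limit points have mean $0$ and variance $1$. By the convergence of types theorem \cite[Section~VIII.2]{Fel71}, each of them is an increasing affine image of the given limit. So they all coincide, and $W_n$ converges in distribution to a variable $W$. By \eqref{eq:basic} again, all absolute moments converge.

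\smallskip\noindent\emph{Step 1: $W$ is bounded.}
There are $\varepsilon>0$ and infinitely many $J$ such that $m_J\ge\varepsilon s_n$, where $n=N_J$. By \eqref{eq:cov},
\[\sum_{j<J}|\Cov(S_{N_j},S_n-S_{N_j})|\le C\sum_{l<l'\le J}(l'-l)\rho^{l'-l}m_lm_{l'}\le Cs_n^2.\]
Fix an integer $M$. For some $j\in[J-M,J)$, the corresponding term is at most $Cs_n^2/M$. With $k=N_j$, inequality \eqref{eq:varlow} gives
\[\sigma_n^2-\sigma_k^2\ge c\varepsilon^2s_n^2-2Cs_n^2/M.\]
For $M$ large enough, it follows that $\sigma_k\le r\sigma_n$ with a constant $r<1$. Also $n-k\le Ms_n$. So $W_n-(\sigma_k/\sigma_n)W_k$ is bounded by a constant $C'$. Letting $J\to\infty$ gives $\|W\|_{L^d}\le r\|W\|_{L^d}+C'$ for all $d\in[1,\infty)$. Hence $|W|\le C'/(1-r)$ almost surely.

\smallskip\noindent\emph{Step 2: there are $M$ and $\varepsilon>0$ such that $N_{j+M}-N_j\ge\varepsilon s_{N_j}$ for all large $j$.}
Otherwise there is a sequence of pairs $k<l$ with $k\to\infty$, $\tau_l-\tau_k\to\infty$ and $l-k=o(\sigma_k)$. Fix $r>1$, and let $n$ be the first time after $l$ with $\sigma_n\ge r\sigma_k$. The increments of $(\sigma_n)$ are bounded, so $\sigma_l\sim\sigma_k$ and $\sigma_n/\sigma_k\to r$. We have
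\[\frac{\sigma_n}{\sigma_k}W_n=W_k+Y_n+o(1),\qquad Y_n=\frac{S_n-S_l-\E[S_n-S_l]}{\sigma_k}.\]
In particular, $(Y_n)$ is tight. By Lemma~\ref{lem:trans}.iii), the law of $(W_k,Y_n)$ is within $C\rho^{\tau_l-\tau_k}$ of the product of its marginals in total variation. Passing to a subsequence, we find that $rW$ has the law of $W+Y$, with $Y$ independent of $W$.

Let $d$ be the diameter of the support of $W$, which is finite by Step 1. Diameters add under convolution, so the support of $Y$ has diameter $(r-1)d$. Therefore
\[r^2-1=\Var Y\le(r-1)^2d^2.\]
This is false for $r$ close to $1$.

\smallskip\noindent\emph{Step 3: conclusion.}
Step 2 and the Cauchy--Schwarz inequality give $s_{N_{j+M}}^2\ge(1+\varepsilon^2/M)s_{N_j}^2$ for large $j$. So $N_j\le\sum_{l\le j}s_{N_l}\le Cs_{N_j}$. Using Step 2 again, $N_{j+M}\ge(1+c)N_j$ for large $j$. Hence $\tau_{2n}-\tau_n$ is bounded. The interval $[n/2,n]$ then meets a bounded number of blocks, so $\sigma_n\asymp s_n\asymp n$.

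Along a subsequence where $\sigma_n/n\to s>0$, the variable $T_n/n$ converges to $U=\nu\cdot g-sW\ge0$. For each $\varepsilon>0$, Lemma~\ref{lem:trans} shows that the chain stays at a zero of $g$ throughout $(\varepsilon n,n]$ with probability bounded away from $0$. So the essential infimum of $U$ is $0$, that is, $s=\nu\cdot g/\operatorname{ess\,sup}W$. This value does not depend on the subsequence.
\end{proof}

It remains to recover the clock from the law of $U$. We tilt the chain so that it remains in the set where $g$ vanishes, and we compare its rate of escape from that set with the decay of the Laplace transform of $U$.

\begin{proposition}[Recovering the clock]\label{prop:tauber}
Suppose that $\sup_n(\tau_{2n}-\tau_n)<\infty$ and that $T_n/n$ converges in distribution to a variable $U$ whose support contains $0$. Then \eqref{Z} holds.
\end{proposition}

\begin{proof}
Let $F=\{g=0\}$, a non-empty proper set of states, and let $\Phi(\lambda)=\E\e^{-\lambda U}$. For $\theta>0$, define
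\[v_k(A)=\E\big[\e^{-\theta T_k}\one_{i_k\in A}\big],\qquad Z_k=\E\e^{-\theta T_k},\qquad\beta_k=v_k(F^c)/Z_k.\]
The sequence $(Z_k)$ is non-increasing, and $v_{k+1}\le v_kP_k$ with equality on $F$. As $\theta\to0$, we have $Z_k-\Phi(\theta k)\to0$ uniformly for bounded $\theta k$.

\smallskip\noindent\emph{Step 1: the tilted law concentrates on $F$.}
Let $\theta$ be small, $\theta k\ge1$ and $l=k+\lfloor1/\theta\rfloor\le2k$. The chain does not move during $[k,l]$ with conditional probability at least $c$. If it stays outside $F$, then $\theta(T_l-T_k)\ge c$. Hence $Z_k-Z_l\ge c\beta_kZ_k$. The ratio $\Phi(\lambda+1)/\Phi(\lambda)$ is non-decreasing by log-convexity, and it tends to $1$ because $0$ is in the support of $U$. So for $1\le\lambda<\lambda'$,
\begin{equation}\label{eq:beta}
\limsup_{\theta\to0}\max_{\lambda\le\theta k\le\lambda'}\beta_k\le\epsilon(\lambda):=C\Big(1-\frac{\Phi(\lambda+1)}{\Phi(\lambda)}\Big),\qquad\lim_{\lambda\to\infty}\epsilon(\lambda)=0.
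\end{equation}

\smallskip\noindent\emph{Step 2: first bounds on the clock.}
Let $n'\ge n$ with $n'/n\to t\in[1,2]$. We claim that
\begin{equation}\label{eq:clock}
\limsup_{n\to\infty}(\tau_{n'}-\tau_n)\le C\Big(1-\limsup_{\lambda\to\infty}\frac{\Phi(\lambda t)}{\Phi(\lambda)}\Big).
\end{equation}
Let $k$ be the largest index with $\tau_n-\tau_k\ge2D$. Pass to a subsequence that realizes the left side and along which $k/n\to s\in[0,1]$. Take $\theta=\lambda/n$. If $s=0$, then $v_k(F)\to\nu(F)$. If $s>0$ and $\lambda$ is large, then eventually $\beta_k\le1/2$ by \eqref{eq:beta}. In both cases, for large $\lambda$ and then large $n$,
\[v_k(F)\ge\tfrac12\nu(F)Z_k\ge\tfrac12\nu(F)Z_n.\]

Let $\partial F$ be the set of $x\in F$ such that $q(x,y)>0$ for some $y\notin F$. Every state of $F$ is joined to $\partial F$ by a path inside $F$, so Lemma~\ref{lem:trans}.ii) gives $v_n(\partial F)\ge cv_k(F)\ge cZ_n$. By Lemma~\ref{lem:trans}.i),
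\[(1-\beta_{n'})Z_{n'}=v_{n'}(F)\le Z_n-(v_nP_{n,n'})(F^c)\le Z_n\big(1-c(\tau_{n'}-\tau_n)\big),\]
with $c$ independent of $\lambda$. Letting $n\to\infty$ and then $\lambda\to\infty$ proves \eqref{eq:clock}.

The choice $n'=n+1$ shows that $p_n\to0$. If $\limsup_\lambda\Phi(2\lambda)/\Phi(\lambda)=1$, the choice $n'=2n$ gives $\tau_{2n}-\tau_n\to0$, and Lemma~\ref{lem:log} yields \eqref{Z} with $a=0$. From now on, suppose that this upper limit is less than $1$. Then the inequality $Z_{2n}\ge\e^{-K(\tau_{2n}-\tau_n)}(1-\beta_n)Z_n$ and \eqref{eq:beta} give
\begin{equation}\label{eq:clocklow}
\liminf_{n\to\infty}(\tau_{2n}-\tau_n)>0.
\end{equation}

\smallskip\noindent\emph{Step 3: the killed semigroup.}
Let $Q=q^F$, which may be reducible, and let $H_x(u)=\e^{uQ}(x,F)$. This is the probability that the chain with generator $q$, started at $x$, stays in $F$ until time $u$. Let $-\kappa$ be the largest real part of an eigenvalue of $Q$. Since $q$ is irreducible, $\e^{uQ}\to0$, so $\kappa>0$. By the Perron--Frobenius theorem, applied to $Q+b\Id$ with $b$ large, $-\kappa$ is an eigenvalue and no other eigenvalue has this real part.

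The spectrum of $Q$ is the union of the spectra of its communicating classes. Let $F_0\ne\emptyset$ be the set of states that lead, inside $F$, to a class with eigenvalue $-\kappa$. Then
\begin{equation}\label{eq:slow}
H_x(u)=o(\e^{-\kappa u})\quad(x\in F\setminus F_0),\qquad\e^{uQ}(x,F_0)\ge c\e^{-\kappa u}\quad(x\in F_0,\ u\ge1).
\end{equation}
The first estimate holds because all classes accessible from $x$ have eigenvalues of real part less than $-\kappa$. For the second, $\e^Q(x,\cdot)$ charges every state of some class $A\subset F_0$ with eigenvalue $-\kappa$, and the entries of $\exp((u-1)Q^A)$ sum to at least its spectral radius.

For $x\in F_0$, the Jordan decomposition shows that $\e^{\kappa u}H_x(u)$ is a polynomial plus $o(1)$. This polynomial is non-zero by \eqref{eq:slow}. Therefore, for all $R$ and $s_0$,
\begin{equation}\label{eq:ratio}
\frac{\sum_{x\in F}w(x)H_x(u+s)}{\sum_{x\in F}w(x)H_x(u)}\to\e^{-\kappa s}\qquad(u\to\infty),
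\end{equation}
uniformly over $s\in[0,s_0]$ and over measures $w$ with $w(F)\le1$ and $w(F_0)\ge1/R$.

We now compare $v_k$ with this semigroup. The restriction $v_{j+1}|_F$ equals $v_j|_FP_j^F$ plus a non-negative measure of mass at most $Cp_j\beta_jZ_j$. Let $k\le l$, with $u=\tau_l-\tau_k$ bounded. Lemma~\ref{lem:trans}.iv) gives, as $k\to\infty$ and uniformly in $\theta$,
\begin{align}
\Big|Z_l-\sum_{x\in F}v_k(x)H_x(u)\Big|&\le\Big(C_1(1+u)\max_{k\le j\le l}\beta_j+o(1)\Big)Z_k,\label{eq:duh1}\\
v_l(F_0)&\ge\Big(\min_{x\in F_0}\e^{uQ}(x,F_0)-o(1)\Big)v_k(F_0),\label{eq:duh2}
\end{align}
for some constant $C_1$.

\smallskip\noindent\emph{Step 4: the set $F_0$ keeps a fixed share of the mass.}
By \eqref{eq:slow}, we can fix $u_0\ge1$ such that
\[\alpha:=\min_{x\in F_0}\e^{u_0Q}(x,F_0)\ge8H_y(u_0)\qquad\text{for all }y\in F\setminus F_0.\]
Then fix $\lambda_0\ge1$ with $C_1(2+u_0)\epsilon(\lambda_0)<\alpha/8$. Define
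\[k_0=\lceil\lambda_0/\theta\rceil,\qquad k_{j+1}=\min\{l:\tau_l\ge\tau_{k_j}+u_0\},\qquad R_j=Z_{k_j}/v_{k_j}(F_0).\]
Since $p_n\to0$, we have $\tau_{k_{j+1}}-\tau_{k_j}\to u_0$ as $\theta\to0$, uniformly in $j$. Let $\lambda>\lambda_0$. If $\theta$ is small enough and $\theta k_{j+1}\le\lambda$, then \eqref{eq:beta}, \eqref{eq:duh1} and \eqref{eq:duh2} give
\[Z_{k_{j+1}}\le v_{k_j}(F_0)+\frac\alpha4Z_{k_j},\qquad v_{k_{j+1}}(F_0)\ge\frac\alpha2v_{k_j}(F_0).\]
Thus $R_{j+1}\le2/\alpha+R_j/2$. Moreover, $R_0\le2\e^{2\lambda_0\|g\|}/\nu(F_0)$ for small $\theta$. So there is a constant $R$, \emph{independent of $\lambda$}, such that for small $\theta$,
\begin{equation}\label{eq:share}
v_{k_j}(F_0)\ge Z_{k_j}/R\qquad\text{whenever }\theta k_j\le\lambda.
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.}
Fix $t\ge1$ and $\varepsilon>0$. Let $n'=\lfloor tn\rfloor$ and $s_0=\sup_n(\tau_{n'}-\tau_n)<\infty$. Choose $u_1>0$ such that the error in \eqref{eq:ratio} is at most $\varepsilon$ for $u\ge u_1$. By \eqref{eq:clocklow}, there is $M>1$ such that $\tau_n-\tau_{\lceil n/M\rceil}>u_1+u_0+1$ for large $n$.

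Take $\lambda\ge M\lambda_0$ and $\theta=\lambda/n$, so that $k_0\le\lceil n/M\rceil$. Let $k$ be the last of the $k_j$ with $\tau_n-\tau_{k_j}\ge u_1$. Then $\tau_n-\tau_k\le u_1+u_0+1$, and hence $\lambda/M\le\theta k\le\lambda$.

Apply \eqref{eq:duh1} with $l=n$ and with $l=n'$. By \eqref{eq:share}, both main terms are at least $c'Z_k$. By \eqref{eq:beta}, both errors are at most $(C'\epsilon(\lambda/M)+o(1))Z_k$. The constants $c',C'>0$ do not depend on $\lambda$. We now use \eqref{eq:ratio} with $w=v_k/Z_k$, together with $Z_{n'}/Z_n\to\Phi(\lambda t)/\Phi(\lambda)$, and obtain
\[\limsup_{\lambda\to\infty}\limsup_{n\to\infty}\Big|\frac{\Phi(\lambda t)}{\Phi(\lambda)}-\e^{-\kappa(\tau_{n'}-\tau_n)}\Big|\le\varepsilon.\]
The first term does not depend on $n$. So the upper and lower limits of $\e^{-\kappa(\tau_{n'}-\tau_n)}$ differ by at most $2\varepsilon$. As $\varepsilon$ is arbitrary, the bounded sequence $\tau_{\lfloor tn\rfloor}-\tau_n$ converges. Lemma~\ref{lem:log} gives \eqref{Z}.
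\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If a non-degenerate limit exists and \eqref{G} fails, then \eqref{Z} holds by Propositions~\ref{prop:rigid} and \ref{prop:tauber}.

Under \eqref{G}, Theorem~\ref{thm:rate} gives $W_n\to\cN(0,1)$ and $\sigma_n\asymp s_n$ for every non-constant $f$. So the matrices $n^2\Gamma_n/s_n^2$ are bounded, and their limit points are positive definite on $\mathbb H$. The Cram\'er--Wold device, applied along subsequences where these matrices converge, gives the vector statement in i).

Under \eqref{Z}, Proposition~\ref{prop:Z} gives the convergence to $\pi_a$. The interval $[n/2,n]$ meets a bounded number of blocks, so $\max_jm_{j,n}\asymp s_n\asymp n$. Hence \eqref{G} fails, and $\Var(f\cdot X^{(a)})=\lim\sigma_n^2/n^2>0$.

In both cases, the convergence of types theorem identifies the limit under any other normalization.
\end{proof}

\subsection{Monotone speeds}

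\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Clearly $np_n\to a$ implies \eqref{Z}. Conversely, monotonicity gives, for $t>1$ and large $n$,
\[\frac{\tau_{\lfloor tn\rfloor}-\tau_n}{\lfloor tn\rfloor-n}\le p_n\le\frac{\tau_n-\tau_{\lfloor n/t\rfloor}}{n-\lfloor n/t\rfloor}.\]
Under \eqref{Z}, we apply Lemma~\ref{lem:log} and let $t\downarrow1$ to get $np_n\to a$.

Next, we show that
\begin{equation}\label{eq:compare}
m_{j,n}\le\frac2{p_n},\qquad\frac1{p_k}\le2m_{j+1}\quad(k\in B_j),\qquad\frac{s_n^2}2\le V_n\le2s_n^2+\frac4{p_n^2}.
\end{equation}
The first bound follows from $\sum_{k\in B_j}p_k<2$. The second holds because $\sum_{l=N_j}^{N_{j+1}}p_l>1$, and this sum has $m_{j+1}+1$ terms, each at most $p_k$. By the Cauchy--Schwarz inequality, $m_{j,n}^2\le2\sum_{k\in B_j,\,k\le n}1/p_k$, so $s_n^2\le2V_n$. Finally, for $n\in B_j$, the first two bounds give
\[V_n\le2\sum_{l\le j-2}m_lm_{l+1}+\frac4{p_n^2}\le2s_n^2+\frac4{p_n^2}.\]

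If $p_n^2V_n\to\infty$, then \eqref{eq:compare} gives $s_n^2\asymp V_n$ and $L_n\le2/(p_ns_n)\le C(p_n^2V_n)^{-1/2}$, so \eqref{G} holds. Conversely, \eqref{G} implies $s_{N_{j+1}}\sim s_{N_{j-1}}$. For $n\in B_j$, it follows that $1/p_n\le2m_{j+1}=o(s_n)=o(\sqrt{V_n})$.

Assume now that $p_n^2V_n\to\infty$. Let $\chi(i)=f\cdot h_i$, so that $q\chi=\nu\cdot f-f$. Then
\[S_n-n\,\nu\cdot f=\sum_{k\le n}\frac{\chi(i_{k+1})-P_k\chi(i_k)}{p_k}+\sum_{k\le n}\frac{\chi(i_k)-\chi(i_{k+1})}{p_k}+\sum_{k\le n}r_k\chi(i_k).\]
By summation by parts, the second sum is at most $2\|\chi\|/p_n=o(\sqrt{V_n})$ in absolute value. By Lemma~\ref{lem:upper}, the third has variance at most $C\sum_jm_{j,n}^2\max_{k\in B_j}\|r_k\|^2=o(V_n)$. The first sum is a martingale, and
\[\Var(\chi(i_{k+1})\,|\,i_k=i)=p_k\sum_j(q+r_k)(i,j)(\chi(j)-\chi(i))^2-p_k^2\big((q+r_k)\chi(i)\big)^2.\]
Since $\mu_k\to\nu^\top$, its $k$-th increment has variance $(f^\top\Sigma^{(p)}f+o(1))/p_k$. Hence $\sigma_n^2/V_n\to f^\top\Sigma^{(p)}f$. Theorem~\ref{thm:rate} and the Cram\'er--Wold device give the Gaussian limit, the case of constant $f$ being trivial.

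Taking expectations in the same decomposition gives $n|\E x_n-\nu|\le C/p_n+C\sum_{k\le n}\|r_k\|$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
If $p>0$, then $p_n^2V_n\ge p^2n\to\infty$. If $p=0$, then $V_n/n\to\infty$, so $\liminf np_n^2>0$ again gives $p_n^2V_n\to\infty$.

For the converse, we may assume that $\varepsilon_n\ge n^{-1/4}$. Let $t_0=0$, and choose $\omega_1\in(0,1]$ such that $\Id+\omega_1q$ is stochastic. Given $\omega_l$ and $t_{l-1}$, choose an integer $t_l>t_{l-1}$ so large that
\[\omega_{l+1}:=\sqrt{\omega_l/t_l}\le\omega_l/2\qquad\text{and}\qquad\varepsilon_n\le\sqrt{\omega_l}\quad\text{for all }n>t_l.\]
Set $p_n=\omega_l$ for $t_{l-1}<n\le t_l$. Then $(p_n)$ is non-increasing, tends to $0$, and satisfies $p_n\ge\varepsilon_n/\sqrt n$ for $n>t_1$. In particular $np_n\to\infty$, so \eqref{Z} fails. At $n=t_l+1$,
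\[p_n^2V_n\le\omega_{l+1}^2\,t_l/\omega_l+\omega_{l+1}\le2,\]
so \eqref{G} fails too. Theorem~\ref{thm:main} concludes the proof.
\end{proof}

\begin{thebibliography}{EVW20}
\bibitem[BGT87]{BGT87} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem[BC18]{BC18} F.~Bouguet and B.~Cloez. Fluctuations of the empirical measure of freezing Markov chains. \emph{Electron. J. Probab.} 23 (2018), no.~2. Statement numbers refer to arXiv:1705.02121 (May 2017).
\bibitem[DLS19]{DLS19} Z.~Dietz, W.~Lippitt and S.~Sethuraman. Stick-breaking processes, clumping, and Markov chain occupation laws. arXiv:1901.08135, 2019.
\bibitem[DS07]{DS07} Z.~Dietz and S.~Sethuraman. Occupation laws for some time-nonhomogeneous Markov chains. \emph{Electron. J. Probab.} 12 (2007), 661--683.
\bibitem[Dob56]{Dob56} R.~L. Dobrushin. Central limit theorem for non-stationary Markov chains I, II. \emph{Theory Probab. Appl.} 1 (1956).
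\bibitem[DH23]{DH23} D.~Dolgopyat and Y.~Hafouta. A Berry--Esseen theorem and Edgeworth expansions for uniformly elliptic inhomogeneous Markov chains. \emph{Probab. Theory Related Fields} 186 (2023). arXiv:2111.03738.
\bibitem[DS23]{DS23} D.~Dolgopyat and O.~Sarig. \emph{Local Limit Theorems for Inhomogeneous Markov Chains}. Lecture Notes in Mathematics 2331, Springer, 2023.
\bibitem[EV18]{EV18} J.~Engl\"ander and S.~Volkov. Turning a coin over instead of tossing it. \emph{J. Theoret. Probab.} 31 (2018), 1097--1118. arXiv:1606.03281.
\bibitem[EVW20]{EVW20} J.~Engl\"ander, S.~Volkov and Z.~Wang. The coin-turning walk and its scaling limit. \emph{Electron. J. Probab.} 25 (2020), no.~3, 1--38.
\bibitem[Fel71]{Fel71} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd edition. Wiley, 1971.
\bibitem[Hel82]{Hel82} I.~S. Helland. Central limit theorems for martingales with discrete or continuous time. \emph{Scand. J. Statist.} 9 (1982), 79--94.
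\bibitem[Pel12]{Pel12} M.~Peligrad. Central limit theorem for triangular arrays of non-homogeneous Markov chains. \emph{Probab. Theory Related Fields} 154 (2012), 409--428.
\bibitem[SV05]{SV05} S.~Sethuraman and S.~R.~S. Varadhan. A martingale proof of Dobrushin's theorem for non-homogeneous Markov chains. \emph{Electron. J. Probab.} 10 (2005), 1221--1235.
\bibitem[Sta69]{Sta69} V.~Statulevi\v{c}ius. Limit theorems for sums of random variables connected in a Markov chain I--III (in Russian). \emph{Litovsk. Mat. Sb.} 9 (1969) and 10 (1970).
\end{thebibliography}
\end{document}
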